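\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}

\newcommand{\op}[1]{\textsc{#1}}
\newcommand{\jn}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of Constant-Time Insert and Meld for Pairing Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Iacono's theorem that pairing heaps perform \op{Insert} and \op{Meld} in constant amortized time and all other operations in at most logarithmic amortized time. The proof views a heap as an unordered tournament tree, so it never asks which node wins a pairing.
\end{abstract}

\section{Introduction}

\begin{figure}[b]
\begin{center}\small
\begin{tabular}{cl||cccc}
& & \op{Insert} & \op{Meld} & \op{Decrease-Key} & \op{Extract-Min}\\ \hline\hline
1986 & Fredman et al.\ \cite{pair} & $O(\log n)$ & $O(\log n)$ & $O(\log n)$ & $O(\log n)$\\
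2000 & Iacono \cite{iacono} & $21$ & $0$ & $27\log n+26$ & $117\log n+101$\\
2016 & Iacono and Yagnatinsky \cite{linear} & $O(1)$ & $O(n)$ & $O(\log n)$ & $O(\log n)$\\
2022 & Sinnamon and Tarjan \cite{simpler} & $9$ & $0$ & $6\log n+7$ & $10\log n+2\log e$\\
2026 & This paper & $12$ & $0$ & $7\log n+16$ & $21\log n+11$
\end{tabular}
\end{center}
\caption{Amortized bounds from the original analysis and from those giving constant \op{Insert}. Here $n$ is the heap size before the operation. The constants of \cite{iacono} are from its full version. The bounds of \cite{simpler} count pairings only; the other explicit bounds also count one unit per operation.}
\label{f:results}
\end{figure}

The pairing heap \cite{pair} is a priority queue that stores no balance information and reorganizes itself in the manner of a splay tree \cite{splay}. It offers the operations of a Fibonacci heap \cite{fib}:

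\begin{itemize}
\item \op{Make-Heap} starts a new heap, and \op{Insert} adds an item to a heap.
\item \op{Meld} replaces two heaps by their union.
\item \op{Find-Min} reports an item of least key, and \op{Extract-Min} also removes it.
\item \op{Decrease-Key} lowers the key of a given item, and \op{Delete} removes a given item.
\end{itemize}

Its inventors bounded every operation by $O(\log n)$ amortized time. Fredman \cite{fredman} showed that \op{Decrease-Key} needs $\Omega(\log\log n)$ when the other operations take $O(\log n)$, and Pettie \cite{pettie} obtained $O(2^{2\sqrt{\log\log n}})$ for \op{Insert}, \op{Meld} and \op{Decrease-Key}. Better bounds are known for modified structures \cite{efficiency,pure}. Our subject is the standard two-pass structure, for which Iacono \cite{iacono} proved that \op{Insert} and \op{Meld} take $O(1)$ while the remaining bounds stay logarithmic.

Iacono's proof divides the children of the root into blocks of six and treats seven kinds of block. Iacono and Yagnatinsky \cite{linear} found another potential function for \op{Insert}, but it does not give a fast \op{Meld}. The simplest previous proof of the whole theorem that we know is by Sinnamon and Tarjan \cite{simpler}. It classifies each pairing by its origin, its direction and its eventual fate, applies a five-case charging argument, and then maintains two invariants through both passes of \op{Extract-Min}, one for debits and one for credits.

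The proof given here records a heap by the tournament that produced it and forgets the winners. Every operation then consists of three simple moves on an unordered binary tree, and the second pass of \op{Extract-Min} needs no analysis of its own. The first-pass pairings are of three kinds, and each kind is paid for by one term of the potential. The resulting bounds are at least as good as Iacono's for every operation, constants included, although the constants are larger than those of \cite{simpler}; see Figure~\ref{f:results}. No earlier result is assumed.

\section{Pairing Heaps}\label{s:heaps}

A pairing heap keeps its items in a heap-ordered tree whose children are ordered from left to right. To \emph{pair} two trees is to make the root of larger key the new leftmost child of the other root, with ties broken arbitrarily. \op{Make-Heap} produces a heap with no items or with one; we allow either convention. \op{Find-Min} reads the root. \op{Meld} pairs two trees, unless one is empty, and \op{Insert} melds with a new one-item heap. \op{Decrease-Key} changes the key and, unless the item is the root, detaches the item with its subtree and pairs the two pieces.

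\op{Extract-Min} discards the root and combines the subtrees of its children in two passes. The first pass pairs the first with the second, the third with the fourth, and so on, leaving the last alone if their number is odd. The second pass pairs the two rightmost trees until only one is left. \op{Delete} of the root is an \op{Extract-Min}. For any other item it detaches the item's subtree, applies \op{Extract-Min} there, and melds the pieces. It can instead be a \op{Decrease-Key} to $-\infty$ followed by an \op{Extract-Min}; we cover both versions.

\paragraph{The tournament view.}
Write $\jn AB$ for the binary tree whose root has subtrees $A$ and $B$. These trees are \emph{unordered}: $\jn AB=\jn BA$. For an item $y$ with children $y_1,\dots,y_k$, from left to right, define
\[
\tau(y)=\jn{\tau(y_1)}{\jn{\tau(y_2)}{\cdots\jn{\tau(y_k)}{y}\cdots}},
\]
which is the single leaf $y$ if $k=0$. The \emph{tournament} of a heap is $\tau$ of its root; its leaves are the items. This representation is standard (see \cite[Section~2]{hst}). We use three moves on such trees.

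\begin{description}
\item[Join.] Two trees $A$ and $B$ become $\jn AB$.
\item[Cut.] A subtree $\jn AB$ is replaced by $B$, and $A$ becomes a tree of its own.
\item[Halve.] Given a leaf $y$ of depth $k$, write the tree as $\jn{T_1}{\jn{T_2}{\cdots\jn{T_k}{y}\cdots}}$. For each $j\le k/2$, replace the subtree $\jn{T_{2j-1}}{\jn{T_{2j}}{C}}$ by $\jn{\jn{T_{2j-1}}{T_{2j}}}{C}$, as in Figure~\ref{f:rot}.
\end{description}

By the definition of $\tau$, \emph{a pairing is a join, whichever root wins}, and \emph{detaching an item $y$ with its subtree is a cut of $\tau(y)$}. Now apply \op{Extract-Min} to a root $y$ with $k\ge1$ children, and let $T_i=\tau(y_i)$. The first pass produces $U_1=\jn{T_1}{T_2}$, $U_2=\jn{T_3}{T_4},\dots,U_t$, where $t=\lceil k/2\rceil$ and $U_t=T_k$ if $k$ is odd. The second pass produces
\[
\jn{U_1}{\jn{U_2}{\cdots\jn{U_{t-1}}{U_t}\cdots}}.
\]
Halving at $y$ produces $\jn{U_1}{\jn{U_2}{\cdots\jn{U_t}{y}\cdots}}$, and cutting off $y$ turns this into the tree just displayed. Thus \emph{\op{Extract-Min} is a halving at $y$ followed by a cut of the leaf $y$}. From now on, all trees and nodes are those of tournaments.

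\begin{figure}
\begin{center}
\begin{tikzpicture}[thick,level distance=10mm,sibling distance=18mm]
\node {$v_{2j-1}$}
  child {node {$T_{2j-1}$}}
  child {node {$v_{2j}$} child {node {$T_{2j}$}} child {node {$v_{2j+1}$}}};
\node at (3.3,-1) {$\longrightarrow$};
\node at (6.6,0) {$v_{2j-1}$}
  child {node {$u_j$} child {node {$T_{2j-1}$}} child {node {$T_{2j}$}}}
  child {node {$v_{2j+1}$}};
\end{tikzpicture}
\end{center}
\caption{The $j$th rotation of a halving. The path to the leaf $y$ continues through $v_{2j+1}$.}
\label{f:rot}
\end{figure}

\section{Main Result}

\subsection{Overview}

Fix a sequence of operations $x_1,\dots,x_m$ that begins with no heaps. The actual cost $a_i$ of $x_i$ is one more than the number of pairings it makes; this is its running time up to a constant factor. Logarithms are to base two. With $n_i$ the size of the heap just before $x_i$, define $\hat a_i$ as follows.

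\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
\op{Find-Min} & $1$ & \op{Decrease-Key} & $7\log n_i+16$\\
\op{Make-Heap} & $13$ & \op{Extract-Min} & $21\log n_i+11$\\
\op{Insert} & $12$ & \op{Delete} & $28\log n_i+27$\\
\op{Meld} & $0$
\end{tabular}
\end{center}

\begin{theorem}\label{t:main}
$\sum_{i=1}^m a_i\le\sum_{i=1}^m\hat a_i$.
\end{theorem}

We define a potential $\Phi$, with value $\Phi_i$ after $x_i$, and prove that $\Phi_m\ge\Phi_0$ and that $a_i+\Phi_i-\Phi_{i-1}\le\hat a_i$ for every $i$. Summing over $i$ gives the theorem. \op{Find-Min} changes nothing, so it needs no further attention.

\subsection{The potential function}

A leaf is \emph{white} if its item is removed at some point in the sequence. Let $s(v)$ be the number of white leaves in the subtree of $v$. Call a node, or its subtree, \emph{white} if $s(v)>0$ and \emph{black} otherwise. A white internal node is a \emph{fork} if both of its children are white, and a \emph{stem} if only one is.

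A non-root node is \emph{heavy} if its $s$-value exceeds that of its sibling, and \emph{light} otherwise. A light node has at most half the $s$-value of its parent. Hence, in a tree with at most $n$ white leaves,
\begin{equation}\label{e:light}
\text{the path from the root to a white node contains at most $\log n$ light nodes.}
\end{equation}
A fork is \emph{bad} if it has a heavy child that is a stem. Over all trees, let
\[
W=\text{number of white internal nodes},\qquad
R=\sum_{\text{forks }v}\log s(v),\qquad
B=\text{number of bad forks}.
\]
The \emph{tree potential} is $\Psi=6W+3R+4B$. The contribution of a node to $\Psi$ is nonnegative and depends only on its subtree. A heap holding $h$ white items also has \emph{heap potential} $12-3\log(h!)$. The potential $\Phi$ is $\Psi$ plus the heap potentials of all heaps.

In a halving, $W$ will pay for joining two black subtrees, $R$ for joining two white ones, and $B$ for joining one of each color. Most of the ingredients have been used before. Coloring items by their future and the form of the heap potential are Iacono's \cite{iacono}. The sum $R$ is the splay tree potential \cite{splay,pair}, restricted to forks. Heavy and light nodes come from \cite{dynamic} and also appear in \cite{iacono}, and the name halving is borrowed from set union \cite{union}. The term $B$ serves the purpose of the triple white potential of \cite{iacono} and the edge potential of \cite{linear}, whose large and mixed nodes resemble our forks and stems. What we add is the use of unordered tournaments, with colors given to whole subtrees, and the count of bad forks.

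\subsection{Global loss}

\begin{lemma}
$\Phi_m\ge\Phi_0$.
\end{lemma}

\begin{proof}
We have $\Phi_0=0$. At the end no white leaf remains, so $\Psi=0$ and every heap has heap potential $12$.
\end{proof}

\subsection{Make-heap, Meld and Insert}

A join changes no existing subtree, and its new root is a fork only if both trees are white. So for trees with $a$ and $b$ white leaves,
\begin{equation}\label{e:join}
\text{a join raises $\Psi$ by at most }
\begin{cases}
10+3\log(a+b)&\text{if }a,b\ge1,\\
6&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}
If $x_i$ is a \op{Make-Heap}, \op{Meld} or \op{Insert}, then $a_i+\Phi_i-\Phi_{i-1}\le\hat a_i$.
\end{lemma}

\begin{proof}
A \op{Make-Heap} costs $1$ and adds $12$ to $\Phi$. A \op{Meld} of heaps with $a$ and $b$ white items costs at most $2$, makes at most one join, and lowers the total heap potential by $12+3\log\binom{a+b}{a}$. Since $\binom{a+b}{a}\ge a+b$ when $a,b\ge1$, this covers the cost and the increase in \eqref{e:join}. An \op{Insert} adds $12$ to $\Phi$ for its one-item heap and is then a \op{Meld}.
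\end{proof}

\subsection{Decrease-key}

\begin{lemma}\label{l:cut}
A cut in a tree with at most $n$ white leaves, $n\ge1$, raises $\Psi$ by at most $4\log n+4$.
\end{lemma}

\begin{proof}
The cut destroys one node and moves a child of that node into its place. Let $P$ be the path from the root to this child after the cut. Only nodes of $P$ have their subtrees changed, and they gain no leaves. So no node becomes white or becomes a fork, and neither $W$ nor $R$ increases.

Suppose a fork $v$ becomes bad, and let $w$ be its child on $P$, which is white. We claim that $w$ is light or is the lowest white node of $P$. Otherwise $w$ is heavy, and hence a stem, and its own child on $P$ is white. Undoing the cut only adds leaves below $w$, on the side of that white child. So $w$ was already a heavy stem and $v$ was already bad, a contradiction. By \eqref{e:light}, $B$ increases by at most $\log n+1$.
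\end{proof}

\begin{lemma}\label{l:dk}
If $x_i$ is a \op{Decrease-Key}, then $a_i+\Phi_i-\Phi_{i-1}\le 7\log n_i+16$.
\end{lemma}

\begin{proof}
The cost is at most $2$, and the heap potential is unchanged. There is at most one cut, adding at most $4\log n_i+4$, and at most one join, adding at most $3\log n_i+10$.
\end{proof}

\subsection{Extract-Min and Delete}

The following bound is proved in Section~\ref{s:halve}.

\begin{lemma}\label{l:halve}
In a tree with at most $n$ white leaves, halving at a white leaf of depth $k$ raises $\Psi$ by at most $14\log n+7-k$.
\end{lemma}

\begin{lemma}
If $x_i$ is an \op{Extract-Min} or \op{Delete}, then $a_i+\Phi_i-\Phi_{i-1}\le\hat a_i$.
\end{lemma}

\begin{proof}
Consider an \op{Extract-Min}. The removed leaf is white; let $k$ be its depth. If $k=0$, the cost is $1$ and $\Psi$ is unchanged. Otherwise the cost is $k$, the halving adds at most $14\log n_i+7-k$, and the cut adds at most $4\log n_i+4$. In either case the heap loses one white item, which raises its heap potential by at most $3\log n_i$. The total is at most $21\log n_i+11$.

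Either version of \op{Delete} consists of an \op{Extract-Min} of a white item, at most one further cut, and at most one further join, all on trees with at most $n_i$ leaves. Adding the bound in Lemma~\ref{l:dk} for the cut and the join gives $28\log n_i+27$.
\end{proof}

\subsection{Change in potential in a halving}\label{s:halve}

\begin{proof}[Proof of Lemma~\ref{l:halve}]
Let $v_1,\dots,v_{k+1}$ be the path from the root to the leaf, and let $T_i$ be the subtree hanging off $v_i$. All the $v_i$ are white. So for $i\le k$, the node $v_i$ is a fork if $T_i$ is white and a stem if $T_i$ is black.

There are $\ell=\lfloor k/2\rfloor$ rotations. The $j$th replaces $v_{2j}$ by $u_j=\jn{T_{2j-1}}{T_{2j}}$, as in Figure~\ref{f:rot}. Call it \emph{black}, \emph{white} or \emph{mixed} according to whether $T_{2j-1}$ and $T_{2j}$ are both black, both white, or one of each. Let $p$, $q$ and $r$ be the numbers of rotations of these three kinds, so that $p+q+r=\ell$. Only the nodes $v_1,\dots,v_{2\ell}$ and $u_1,\dots,u_\ell$ affect the change in $\Psi$.

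\begin{description}
\item[Change in $W$:] $-p$.

The white node $v_{2j}$ is replaced by $u_j$, which is black exactly when the rotation is black.

\item[Change in $R$:] $\le 2\log n-2q$.

For the $j$th rotation, let $a$, $b$ and $c\ge1$ be the numbers of white leaves under $T_{2j-1}$, $T_{2j}$ and $v_{2j+1}$. Put
\[
\delta_j=\log\frac{a+b+c}{c}=\log s(v_{2j-1})-\log s(v_{2j+1})\ge0 .
\]
A black rotation involves no fork. A mixed one replaces a fork of $s$-value at least $c$ by a fork of $s$-value $a+b+c$, and so adds at most $\delta_j$. A white one adds
\[
\log\frac{a+b}{b+c}\le\log\frac{a+b}{c}\le 2\delta_j-2,
\]
because $4(a+b)c\le(a+b+c)^2$. The sum of the $\delta_j$ telescopes to at most $\log n$.

\item[Change in $B$:] $\le 2\log n+p+q-\frac r2+\frac32$.

Before the halving, the sequence $v_1,\dots,v_{2\ell}$ switches between forks and stems at least $r$ times, once within each mixed rotation. The switches alternate in direction, so at least $(r-1)/2$ of them lead from a fork to a stem. Such a fork is bad unless the stem is light. By \eqref{e:light}, at least $(r-1)/2-\log n$ of these nodes are bad.

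After the halving, only $q$ of the $u_j$ are forks, so at most $q$ of them are bad. If $v_{2j-1}$ is bad, then its child $v_{2j+1}$ is light or is a stem. By \eqref{e:light} it is light for at most $\log n$ values of $j$. It is a stem only if $j=\ell$ or rotation $j+1$ is black. So at most $q+\log n+1+p$ of these nodes are bad. Subtracting the first count from the second gives the bound.
\end{description}

Altogether, $\Psi$ rises by at most
\[
-6p+3(2\log n-2q)+4\left(2\log n+p+q-\frac r2+\frac32\right)=14\log n+6-2\ell,
\]
and $2\ell\ge k-1$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. We used $n_i$ only as a positive upper bound on the number of white items in the heap. So, as in \cite{simpler}, the theorem remains true if $n_i$ counts only the items that are eventually removed, and is taken to be $1$ when there are none.

\begin{thebibliography}{99}

\bibitem{fredman} M.~L. Fredman. On the efficiency of pairing heaps and related data structures. \emph{J. ACM} 46(4):473--501, 1999.

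\bibitem{pair} M.~L. Fredman, R.~Sedgewick, D.~D. Sleator and R.~E. Tarjan. The pairing heap: a new form of self-adjusting heap. \emph{Algorithmica} 1:111--129, 1986.

\bibitem{fib} M.~L. Fredman and R.~E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. \emph{J. ACM} 34(3):596--615, 1987.

\bibitem{hst} B.~Haeupler, S.~Sen and R.~E. Tarjan. Heaps simplified. arXiv:0903.0116, 2009.

\bibitem{iacono} J.~Iacono. Improved upper bounds for pairing heaps. In \emph{Proc. SWAT}, 2000. Full version: arXiv:1110.4428, 2011.

\bibitem{linear} J.~Iacono and M.~Yagnatinsky. A linear potential function for pairing heaps. arXiv:1606.06389, 2016.

\bibitem{pettie} S.~Pettie. Towards a final analysis of pairing heaps. In \emph{Proc. FOCS}, 2005.

\bibitem{simpler} C.~Sinnamon and R.~E. Tarjan. A simpler proof that pairing heaps take $O(1)$ amortized time per insertion. arXiv:2208.11791, 2022.

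\bibitem{efficiency} C.~Sinnamon and R.~E. Tarjan. Efficiency of self-adjusting heaps. arXiv:2307.02772, 2023.

\bibitem{dynamic} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.} 26(3):362--391, 1983.

\bibitem{splay} D.~D. Sleator and R.~E. Tarjan. Self-adjusting binary search trees. \emph{J. ACM} 32(3):652--686, 1985.

\bibitem{union} R.~E. Tarjan and J.~van Leeuwen. Worst-case analysis of set union algorithms. \emph{J. ACM} 31(2):245--281, 1984.

\bibitem{pure} R.~E. Tarjan and X.~Xu. Pure pairing heaps. arXiv:2607.23118, 2026.

\end{thebibliography}

\end{document}
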